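# Blow-up in a model of cell motion: arbitrary domains, genericity, and a universal log-log law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Meunier–Souplet model of cell motion with linear coupling. We prove that blow-up occurs for every mass $M>1$ in every smooth bounded domain, and that in convex domains it occurs for an open dense set of data. We then describe all blow-up solutions in convex domains of any dimension, without symmetry or monotonicity assumptions. Mass condenses into a surface density obeying an exact quantization rule, and the remaining mass has a universal distribution near the boundary. If the boundary has positive curvature, every blow-up solution satisfies $\|c(t)\|_\infty\asymp\sqrt{\log|\log(T-t)|/(T-t)}$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded $C^\infty$ domain with outer normal $\nu$ and surface measure $dS$. Meunier and Souplet [MS] studied the problem

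$$
c_t=\operatorname{div}(\nabla c-Ac)\ \text{ in }\Omega,\qquad(\nabla c-Ac)\cdot\nu=0\ \text{ on }\partial\Omega,\qquad A(t)=\int_{\partial\Omega}c\,\nu\,dS=\int_\Omega\nabla c .\tag{1}
$$

Here $c$ is the concentration of a polarity marker and $A$ is the actin flow, which is proportional to the velocity of the cell.

We take $0\le c_0\in C(\overline\Omega)$ with mass $M>0$. By [MS, Theorems 1 and 8], there is a unique maximal classical solution on $[0,T)$. It conserves mass, is positive on $\overline\Omega$ for $t>0$, and satisfies

$$
T<\infty\ \Longrightarrow\ \int_0^T|A|^2dt=\infty .\tag{2}
$$

By the Schauder bootstrap it is $C^\infty$ for $t>0$. Solutions with $L^1$ data are covered after a shift in time.

### Previous results

It is proved in [MS] that solutions with $M\le1$ are global. For $M>1$, blow-up is obtained there only in intervals and cylinders, for data that are axisymmetric and monotone along the axis. The known rate estimate is the lower bound $\|c(t)\|_\infty\ge C^{-1}(T-t)^{-1/2}$. The following questions are left open:

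- blow-up in general domains [MS, Remark 1.3(iv)];
- the shape of the solution at time $T$, and the possibility of single-point blow-up [MS, Remark 1.4];
- any upper bound on the rate [MS, Remark 1.5(i)].

More is known for the analogous problem on the half-line. There all solutions with $M>1$ blow up [CHMV, LMM]. Baker, Hambly and Jettkant [BHJ] represent the solution by a reflected McKean–Vlasov process and show that an atom of mass at least $1$ forms. The half-line problem is the derivative of the one-dimensional supercooled Stefan problem, for which Herrero and Velázquez [HV] found singularities with a log-log correction; see also [KE]. I know of no corresponding result for (1) in dimension $n\ge2$.

### New results

**Theorem A (every domain).** Let $M>1$ and $x_0\in\partial\Omega$. There are $\eta,C>0$ such that every $c_0$ of mass $M$ with $\int|x-x_0|c_0\le\eta$ has $T\le C\int|x-x_0|c_0$.

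Thus $M=1$ is the sharp threshold in every smooth bounded domain. For the next result put

$$
a=|A|,\qquad H=\int c\log c,\qquad I=\int\frac{|\nabla c|^2}{c},\qquad D=a^2-I .
$$

**Theorem B (dichotomy and genericity).** Let $\Omega$ be convex and $M>1$. Then $H$ is convex in time, $H'=D$, and exactly one of the following holds.

1. $D\le0$ at all positive times, $T=\infty$, and $c(t)\to M/|\Omega|$ uniformly and exponentially fast.
2. $D(t_0)>0$ for some $t_0>0$, and $T\le t_0+nM/(2D(t_0))$.

The data for which the second alternative holds are open and dense, in the uniform norm, among nonnegative continuous functions of mass $M$.

Write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. The main result is the following.

**Theorem C (all singularities).** Let $\Omega$ be convex and let $c$ be any solution with $T<\infty$.

**(a) Quantization.** As $t\to T$, $c(t)\,dx\rightharpoonup c_*\,dx+\mu$, where $c_*\in L^1(\Omega)$ and $\mu$ is a measure on $\partial\Omega$ with $\mu\le C\,dS$. There are a unit vector $e$ and $\kappa>0$ such that $e\cdot\nu\ge\kappa$ on $\operatorname{supp}\mu$ and

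$$
\int_{\partial\Omega}(e\cdot\nu)\,\nu\,d\mu=e .
$$

In particular $m:=\mu(\partial\Omega)\ge1$.

**(b) Final profile.** As $\rho\to0$,

$$
\int_{\{\delta<\rho\}}c_*\,dx\sim\frac{m}{2\log\log(1/\rho)} .
$$

**(c) Log-log law.** Suppose that

$$
\sup_{|\omega|=1}\int_{\partial\Omega}\log\frac1{|\omega\cdot\nu|}\,dS<\infty .\tag{3}
$$

Then, as $t\to T$,

$$
\|c(t)\|_\infty\asymp|A(t)|\asymp\sqrt{\frac{\log|\log(T-t)|}{T-t}} .
$$

Without (3) the lower bounds still hold, and the upper bounds hold with some larger power of $\log|\log(T-t)|$.

Condition (3) holds for intervals. It also holds whenever $\partial\Omega$ has positive curvature, for example in balls and ellipsoids, since the Gauss map is then a diffeomorphism.

In convex domains, then, the self-similar rate $(T-t)^{-1/2}$ never occurs. For $n=1$, exactly one unit of mass concentrates, at one endpoint. For $n\ge2$, the blow-up set has positive surface measure, so single-point blow-up is impossible. The superlinear couplings also considered in [MS] are not treated here.

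**Method.** The proof of Theorem C compares two quantities: the mass that is near the boundary but will eventually leave it, and the amount by which the solution exceeds the self-similar rate. An entropy inequality bounds the second by an integral of the first (Section 6). The probabilistic form of the equation bounds the first with the exact constant (Section 7). Together they give the log-log law.

**Conventions.** Fix $d_0<e^{-e}$ such that $\delta$ and the nearest-point projection $\pi$ are smooth in the collar $\{\delta\le d_0\}$. In the collar we extend $\nu=-\nabla\delta$, which is constant along normals. Throughout, $M>1$.

## 2. Proof of Theorem A

Let $\nu_0=\nu(x_0)$ and $g=M\nu_0\cdot\nu-(M-1)$, so that $g(x_0)=1$. Near the boundary set

$$
\phi=|\pi(x)-x_0|^2+g\,\delta-N\delta^2,
$$

with $N$ so large that $\Delta\phi(x_0)\le-2$. In a thin enough collar, $\phi>0$ except at $x_0$: near $x_0$ we have $g\ge1/2$, and elsewhere the first term dominates. Gluing $\phi$ to the constant $1$ with a cutoff gives $\phi\in C^\infty(\overline\Omega)$ such that

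$$
\phi>0\text{ on }\overline\Omega\setminus\{x_0\},\qquad\phi(x_0)=0,\qquad\nabla\phi(x_0)=-\nu_0,\qquad\partial_\nu\phi=-g .
$$

With $\hat c=c/M$, equation (1) gives

$$
\frac d{dt}\int\phi\hat c=\int\hat c\,\Delta\phi-\int_{\partial\Omega}\hat c\,\Big[M-1-M\nu\cdot\Big(\nu_0+\int\hat c\,\nabla\phi\Big)\Big]dS .
$$

If $\int\phi\hat c$ is small, the probability measure $\hat c\,dx$ is weakly close to the Dirac mass at $x_0$. Hence there is $\eta'>0$ such that, whenever $\int\phi\hat c\le\eta'$, the first term is at most $-1$ and the bracket is nonnegative.

If $\int\phi\hat c\le\eta'$ initially, this nonnegative quantity therefore decreases at rate at least $1$ on $(0,T)$. Since $\phi\le C|x-x_0|$, the theorem follows. ∎

From now on $\Omega$ is convex.

## 3. Convexity of the entropy and the dichotomy

Put $u=\log c$ and $J=\int c|\nabla^2u|^2$. The next lemma adapts the Bakry–Émery computation [BE], as used in Villani's proof of the concavity of entropy power [V]. The point is that the terms containing $A'$ cancel.

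**Lemma 1.** $H'=D=\int c\,\Delta u$, and $D'\ge2J\ge\frac2{nM}D^2$.

*Proof.* Let $v=A-\nabla u$. Then $c_t+\operatorname{div}(cv)=0$, $v\cdot\nu=0$ on $\partial\Omega$, and

$$
\int cv=(M-1)A,\qquad\int c|v|^2=(M-1)a^2-D .
$$

We have $H'=\int v\cdot\nabla c$. This equals $a^2-I$, and also $-\int c\operatorname{div}v=\int c\Delta u$.

Differentiating $u_t=-\operatorname{div}v-v\cdot\nabla u$ in space gives

$$
v_t+(v\cdot\nabla)v=A'+c^{-1}\operatorname{div}(c\nabla v).
$$

Therefore

$$
\frac d{dt}\int c|v|^2=2(M-1)A\cdot A'-2J+2\int_{\partial\Omega}c\,v\cdot\partial_\nu v\,dS .
$$

The matrix $\nabla v$ is symmetric and $v$ is tangent to the boundary. So $v\cdot\partial_\nu v=\nu\cdot\partial_vv=-v\cdot\partial_v\nu\le0$, by convexity. Hence $D'\ge2J$. Finally, $D^2\le nMJ$ by Cauchy–Schwarz. ∎

We use two trace estimates, valid for $\rho\le d_0$:

$$
a\le\Big(I\int_{\{\delta<\rho\}}c\Big)^{1/2}+\frac C\rho,\qquad\int_{\{\delta<\rho\}}c\le C\rho\,(1+\sqrt I).\tag{4}
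$$

The first follows from $a\le\int_{\partial\Omega}c\,dS=\int\operatorname{div}\big(c\,(1-\delta/\rho)_+\nu\big)$. The second follows from the $W^{1,1}$ trace inequality on the level sets of $\delta$.

**Lemma 2.** If $H$ is bounded on $[t_0,T)$, where $t_0>0$, then $a$ is bounded there and $T=\infty$.

*Proof.* The functions $c(t)$ are uniformly integrable, so $\int_{\{\delta<\rho\}}c\le1/4$ for some fixed $\rho$. By (4), $a^2\le I/2+C$. Hence $a^2\le2C-D\le2C-D(t_0)$. Now apply (2). ∎

**Proof of the dichotomy in Theorem B.** If $D(t_0)>0$, the inequality $D'\ge2D^2/(nM)$ gives the second alternative.

Otherwise $H$ is nonincreasing, so $T=\infty$ and $a$ is bounded. Then (1) is a linear conormal problem with bounded coefficients. By the Harnack and Hölder estimates [L, Chapter VI], $C^{-1}\le c\le C$ and $c$ is uniformly Hölder continuous for $t\ge1$. Poincaré's inequality and $a^2\le I$ give

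$$
\Big(1-\frac1M\Big)I\le I-\frac{a^2}M=\min_{\omega\in\mathbb R^n}\int c|\nabla u-\omega|^2\le CJ .
$$

Thus $-D\le I\le CD'$, and $D\to0$ exponentially.

Let $H_{\min}$ be the entropy of the constant state. Since $H-H_{\min}\le CI$, we obtain $H(t+1)-H_{\min}\le C\int_t^{t+1}I\le C|D(t)|$. Pinsker's inequality and interpolation with the Hölder bound finish the proof. ∎

## 4. The reflected process and genericity

As was done on the half-line in [BHJ], we represent $c$ by a reflected diffusion. **We normalize $\mathbb P$ to have total mass $M$.** Thus $\mathbb E$ is $M$ times the usual expectation, while conditional probabilities keep their usual meaning.

Let $W$ be a standard Brownian motion independent of $X_0$, where $X_0$ has distribution $c_0\,dx$. Let $\mathcal F_t$ be their filtration, and solve

$$
X_t=X_0+\sqrt2\,W_t+\int_0^tA-\int_0^t\nu(X)\,dL .\tag{5}
$$

Here $X_t\in\overline\Omega$, and $L$ is continuous and nondecreasing and increases only when $X\in\partial\Omega$. In a bounded convex domain this problem has a unique solution for every continuous driving path [T].

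Testing against solutions of the backward Neumann problem shows that $X_t$ has distribution $c(t)\,dx$. Comparing Itô's formula for $\phi(X_t)$ with $\frac d{dt}\int\phi c$, where $\partial_\nu\phi=g$, gives $\mathbb E\int g(X)\,dL=\iint_{\partial\Omega}gc\,dS\,dt$. In particular,

$$
\mathbb E\int_{t_1}^{t_2}\nu(X)\,dL=\int_{t_1}^{t_2}A,\qquad\frac d{dt}\int xc=(M-1)A .\tag{6}
$$

**Proof of genericity in Theorem B.** By the dichotomy, $T<\infty$ if and only if $H(t_2)>H(t_1)$ for some $0<t_1<t_2<T$. This condition is open. Indeed, solutions depend continuously on their data in $C(\overline\Omega)$, by the usual contraction argument for the Duhamel formula of [MS, Section 3].

For density, let $c,\tilde c$ be two global solutions of mass $M$. Drive their processes by the same Brownian motion, with any coupling of the initial points, and put $Z=X-\tilde X$. By convexity, the reflection terms can only decrease $|Z|^2$. Hence

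$$
\frac d{dt}\mathbb E|Z|^2\le2(A-\tilde A)\cdot\mathbb EZ,\qquad\frac d{dt}\mathbb EZ=(M-1)(A-\tilde A).
$$

So $(M-1)\mathbb E|Z|^2-|\mathbb EZ|^2$ is nonincreasing. Both solutions converge to the same constant, so $\mathbb EZ_t\to0$. Therefore

$$
|\mathbb EZ_0|^2\le(M-1)\,\mathbb E|Z_0|^2 .\tag{7}
$$

Given $c_0$, choose $\zeta\in C_c^\infty(\Omega;[0,1])$ with $\int\zeta c_0>M-1$. For small $\eta$, let $c_0^\eta$ be the image of $c_0\,dx$ under $x\mapsto x+\eta\zeta(x)e_1$. Then $c_0^\eta\to c_0$ uniformly as $\eta\to0$.

If two different values of $\eta$ gave global solutions, (7) would yield $(\int\zeta c_0)^2\le(M-1)\int\zeta^2c_0$, which is false. So all these data, with at most one exception, blow up. ∎

## 5. Concentration and quantization

From now on $T<\infty$. Constants may depend on the solution, and all statements concern $t\in[t_0,T)$ with $t_0$ close to $T$.

By Lemmas 1 and 2, $D\to\infty$. Hence

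$$
a\to\infty,\qquad I\le a^2,\qquad0<(T-t)D\le nM/2 .\tag{8}
$$

Place the origin inside $\Omega$, so that $x\cdot\nu\ge C^{-1}$ on $\partial\Omega$. By (1) and (6),

$$
\frac d{dt}\Big[\int|x|^2c-\frac1{M-1}\Big|\int xc\Big|^2\Big]=2nM-2\int_{\partial\Omega}c\,x\cdot\nu\,dS .
$$

The bracket is bounded, so $\int_0^Ta<\infty$. Thus $X$ and $L$ extend continuously to $[0,T]$, and $c(t)\,dx$ converges weakly to the distribution of $X_T$.

The function $c(x+\int_0^tA,t)$ solves the heat equation and has mass $M$. By interior regularity, $c(t)$ converges locally uniformly in $\Omega$ to a function $c_*$. The measure $\mu$ is the distribution of $X_T$ on the event

$$
G=\{X_T\in\partial\Omega\},\qquad\mathbb P(G)=m .
$$

We use the following deterministic quantities, often viewed as functions of $\tau$:

$$
s=T-t,\qquad\tau=\log\frac1s,\qquad\sigma=\log\tau,\qquad\lambda=a\sqrt s,
$$

$$
\beta=\int_t^TA,\qquad\ell=\int_t^Ta,\qquad r=4\ell+\sigma\sqrt s,\qquad\varrho=r/\sqrt s .
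$$

The rate we want to prove is $\lambda\asymp\sqrt\sigma$. Note that $r$ decreases strictly to $0$. We also use the random variables

$$
\delta_t=\delta(X_t),\quad\xi=\frac{\delta_t}{\sqrt s},\quad w=\sqrt2\,(W_T-W_t),\quad K=\int_t^T\nu(X)\,dL,\quad R=L_T-L_t .
$$

They satisfy $X_T=X_t+w+\beta-K$, $|K|\le R$, $\mathbb EK=\beta$ and $\mathbb ER\ge\ell$.

**Lemma 3.** Let $\mathrm{osc}=\sup_{t\le t'\le T}|X_{t'}-X_t|$. For each $t$ there is a random variable $Y\ge0$, with $\mathbb P(Y>y)\le Ce^{-y^2/C}$, such that

$$
|w|\le\sqrt s\,Y,\qquad\mathrm{osc}\le\ell+\sqrt s\,Y,\qquad R\le C\ell+\sqrt s\,Y .
$$

*Proof.* Apply Itô's formula in $t'$ to $(s+|X_{t'}-X_t|^2)^{1/2}$. The reflection term is nonpositive, the drift is at most $a(t')+n/\sqrt s$, and the martingale part has quadratic variation at most $2s$. This bounds $\mathrm{osc}$. Itô's formula for a smooth $\psi$ with $\partial_\nu\psi=1$ then bounds $R$. ∎

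Define

$$
\mathcal B=\{Y>\sigma/4\},\qquad\mathcal N=\{\delta_t\le r/2\}\in\mathcal F_t .
$$

Then $\mathbb P(\mathcal B)=O(\tau^{-\infty})$, meaning $O(\tau^{-j})$ for every $j$. Outside $\mathcal B$ we have $\mathrm{osc}\le r/4$ and $R\le Cr$. Outside $\mathcal B\cup\mathcal N$ the path does not touch the boundary during $[t,T]$. A path outside $G$ is outside $\mathcal N$ for all $t$ near $T$. Hence $\mathbb P(G\triangle\mathcal N)\to0$.

The next lemma says that a particle which is going to be pushed far by the boundary must already be very close to it.

**Lemma 4.** $|\beta|^2\le\mathbb E|K|^2$ and $\mathbb E[R\,\delta_t]\le4nMs$.

The first inequality does not follow from Cauchy–Schwarz, because $\mathbb P$ has mass $M>1$.

*Proof.* Let $w_{t'},\beta_{t'},K_{t'}$ be the corresponding increments over $[t,t']$. By (6), $\mathbb EK_{t'}=\beta_{t'}$. Also $\mathbb E\int(w-w_{t'})\cdot dK_{t'}=\mathbb E\int K_{t'}\cdot dw_{t'}=0$.

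For $x\in\partial\Omega$ and $x'\in\overline\Omega$, convexity gives $(x-x')\cdot\nu(x)\ge\delta(x')$. Substituting (5), we obtain

$$
0\le\mathbb E\int_t^T(X_{t'}-X_T)\cdot dK_{t'}=\tfrac12\mathbb E|K|^2-\tfrac12|\beta|^2,
$$

$$
\mathbb E[R\delta_t]\le\mathbb E\int_t^T(X_{t'}-X_t)\cdot dK_{t'}=\mathbb E[w\cdot K]+\tfrac12|\beta|^2-\tfrac12\mathbb E|K|^2\le\mathbb E[w\cdot K].
$$

Now $\mathbb E[w\cdot K]=2nMs-\mathbb E[w\cdot X_T]$. Itô's formula for the squared distance between two independent copies started at $X_t$ shows that the conditional variance of $X_T$ is at most $2ns$. Hence $|\mathbb E[w\cdot X_T]|\le2nMs$. ∎

Put $\Sigma=\int\nu\otimes\nu\,d\mu$.

**Lemma 5.** As $t\to T$:

1. $\mathbb P(G,\ \xi\le C_1/\lambda)\ge1/3$ for some $C_1$, and $\mathbb P(\xi\le\eta/\lambda)\le C\eta$ for $0<\eta\le1$.
2. $\xi\to0$ in measure on $G$, and $\ell/\sqrt s\to\infty$.
3. $|\beta|\asymp\ell$, and every limit point $e$ of $\beta/|\beta|$ satisfies $\Sigma e=e$.
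4. $\ell\le Csa$. In particular $\lambda\to\infty$ and $\sigma\le\varrho\le C\lambda+\sigma$.

*Proof.* (1) By (4) and (8), $\mathbb P(\delta_t\le C_1/a)\ge1/2$ for large $C_1$, and $\mathbb P(\delta_t\le\eta/a)\le C\eta$. Since $a\to\infty$, we also have $\mathbb P(G^c,\ \delta_t\le C_1/a)\to0$.

(2) Write $\nu_T=\nu(X_T)$. For each path in $G$ we have $K\cdot\nu_T\ge0$ when $t$ is near $T$. By convexity, $X_t+\beta+w=X_T+K$ then lies outside $\Omega$. Consequently

$$
\mathbb P(\mathcal N,\ X_t+\beta+w\in\Omega)\to0 .
$$

Fix $N$, and consider the $\mathcal F_t$-event $\{\operatorname{dist}(X_t+\beta,\Omega)\le N\sqrt s\}$. On it, the conditional probability that $X_t+\beta+w\in\Omega$ is bounded below by a positive constant depending on $N$. So this event meets $\mathcal N$ in a set of measure $o(1)$.

Since $R\ge|K|\ge\operatorname{dist}(X_t+\beta,\Omega)-|w|$, it follows that $R/\sqrt s\to\infty$ in measure on $G$. Lemma 4 gives the first claim. Lemma 3 and $m>0$ give the second.

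(3) On $G$,

$$
K=R\nu_T+O(R\,\mathrm{osc}),\qquad\nu_T\cdot K=\nu_T\cdot(\beta+w)-\delta_t+O(\mathrm{osc}^2).
$$

Outside $G$, $R=0$ for $t$ near $T$. By (2), the variables

$$
\frac{R-1_G\,\nu_T\cdot\beta}{\ell}\qquad\text{and}\qquad\frac{K-1_G\,(\nu_T\cdot\beta)\nu_T}{\ell}
$$

tend to $0$ in measure. They are bounded in $L^2$, so they tend to $0$ in $L^1$. Taking expectations gives $\ell\le m|\beta|+o(\ell)$ and $\beta=\Sigma\beta+o(\ell)$.

(4) We have $\mathbb ER\ge\ell$ and $\mathbb ER^2\le C\ell^2$. By (1) and Cauchy–Schwarz, $\mathbb E[R;\ \delta_t\le\eta/a]\le\ell/2$ for a small fixed $\eta$. Hence $\eta\ell/(2a)\le\mathbb E[R\delta_t]\le4nMs$. ∎

## 6. The entropy inequality

Define a random time $\theta\in[\tau_0,\infty]$ by $3r(\theta)=\delta_T$, with $\theta=\tau_0$ if $\delta_T\ge3r(\tau_0)$. Then $\theta=\infty$ exactly on $G$. Put

$$
\varepsilon(\tau)=\mathbb P(\tau<\theta<\infty)=\int_{\{\delta<3r\}}c_*,\qquad\mathcal E(\tau)=\int_{\tau_0}^\tau\varepsilon(\tau')\,\frac{d\tau'}{\tau'} .
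$$

Roughly, $\varepsilon$ is the mass that is near the boundary at time $t$ but does not end on it. It decreases to $0$.

In the collar let $q=\nabla^2u(\nu,\nu)$, and set

$$
\Gamma(\tau)=\int_{\{\delta<r\}}c\,(2sq-1)^2 .
$$

**Proposition 6.** For every $\tau$ and every function $f\ge0$ with $\int_0^\infty f\le1+C_1$,

$$
\frac12\int_{\tau_0}^\tau\Gamma+\mathbb E\big[\log(\varrho^{-1}+f(\xi));G\big]\le C+\mathcal E(\tau)+3\,\mathbb E\big[\log\varrho(\theta\wedge\tau);G^c\big].\tag{9}
$$

The constant $C$ does not depend on $\tau$ or $f$.

*Proof.* **Upper bound for $H$.** We use $H-sD$, an analogue of Perelman's entropy [P].

Let $\zeta=\min(1,(\delta/r-1)_+)$, $\chi=1-\zeta^2$ and $\mathsf Q=\mathrm{Id}-\chi\,\nu\otimes\nu$. Then $\mathsf Q\nu=0$ on $\partial\Omega$, $\mathsf Q\ge\zeta^2\mathrm{Id}$, and $|\operatorname{div}\mathsf Q|\le2\zeta|\nabla\zeta|+C$. Integrating by parts and using $I\le a^2$,

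$$
D-\int c\chi q=\int c\,\mathsf Q:\nabla^2u=-\int c\,\mathsf Q\nabla u\cdot\nabla u-\int c\operatorname{div}\mathsf Q\cdot\nabla u\le\int c|\nabla\zeta|^2+Ca .
$$

By Lemma 1, $(H-sD)'\le2D-2sJ$. Completing the square in $q$ gives

$$
(H-sD)'\le\frac{\mathbb P(\delta_t<2r)-\Gamma}{2s}+\frac{2\,\mathbb P(r<\delta_t<2r)}{r^2}+Ca .
$$

Up to $O(\tau^{-\infty})$, the two probabilities are at most $\mathbb P(\theta>\tau)$ and $\mathbb P(r/2<\delta_T<3r)$ respectively. Since $s\le r^2$, for each value $\delta_T>0$ we have

$$
\int r^{-2}\,1_{\{\delta_T/3<r<2\delta_T\}}\,dt\le9\delta_T^{-2}\cdot4\delta_T^2=36 .
$$

Integrate in time, using $dt=s\,d\tau$, $\int a<\infty$ and (8). This gives

$$
H(t)+\frac12\int_{\tau_0}^\tau\Gamma\le C+\frac12\,\mathbb E[\theta\wedge\tau].\tag{10}
$$

**Lower bound for $H$.** The function

$$
\varphi=1+\frac{1_{\{\delta<d_0\}}}{\delta\,\log(1/\delta)\,(\log\log(1/\delta))^2}+\frac{1_{\{\delta<4r\}}}r+\frac{f(\delta/\sqrt s)}{\sqrt s}
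$$

has $\int_\Omega\varphi\le C$, by the coarea formula. Jensen's inequality gives $H\ge\mathbb E\log\varphi(X_t)-C$.

It remains to bound $Z=\frac12(\theta\wedge\tau)-\log\varphi(X_t)$. We may assume $6r(\tau_0)<d_0$. Outside $\mathcal B$ there are three cases.

- If $\theta=\tau_0$, then $Z\le C$.
- If $\tau_0<\theta\le\tau$, then $\delta_t$ is within a factor $2$ of $\delta_T=3\varrho(\theta)e^{-\theta/2}$. The second term of $\varphi$, together with $\varrho(\theta)\ge\log\theta$, gives
$$Z\le C+\log\varrho(\theta)+\log\theta+2\log\log\theta\le C+\log\theta+3\log\varrho(\theta).$$
- If $\theta>\tau$, then $\delta_t<4r$. The last two terms of $\varphi$ give $Z\le-\log(\varrho^{-1}+f(\xi))\le\log\varrho(\tau)$.

Since $\varphi(X_t)\ge1+f(\xi)$, the same bounds hold on $\mathcal B$ after adding $\tau$. This costs $O(\tau^{-\infty})$ in expectation. Finally, $\mathbb E[\log(\theta\wedge\tau);G^c]\le C+\mathcal E(\tau)$. Combining with (10) proves (9). ∎

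**Corollary 7.** We have

$$
\log\lambda+\log\varrho+\int_{\tau_0}^\tau\Gamma\le C\big(\log\sigma+\mathcal E(\tau)\big)=o(\sigma).\tag{11}
$$

In particular, $\lambda$ and $\varrho$ are $\tau^{o(1)}$.

*Proof.* Let $\varrho^*(\tau)=\max_{[\tau_0,\tau]}\varrho$, which tends to infinity. By dominated convergence, the last term of (9) is $o(\log\varrho^*)$.

Take $f=1_{[0,1]}+\lambda1_{[0,C_1/\lambda]}$. By Lemma 5(1)–(2), the expectation on the left of (9) is at least $\frac13\log\lambda-o(\log\varrho)$. Thus

$$
\frac12\int_{\tau_0}^\tau\Gamma+\frac13\log\lambda\le C+\mathcal E+o(\log\varrho^*).
$$

Since $\varrho\le C\lambda+\sigma$, it follows that $\log\varrho\le C+\log\sigma+3\mathcal E+\frac12\log\varrho^*$. The right side is nondecreasing in $\tau$, so we may replace $\varrho$ by $\varrho^*$ on the left and absorb the last term. Finally, $\mathcal E=o(\sigma)$ because $\varepsilon\to0$. ∎

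## 7. The mass that leaves the boundary

By Corollary 7, $r^2/\sqrt s=O(\tau^{-\infty})$. So on the time interval $[t,T]$ the boundary may be treated as flat. On $\mathcal N$ define

$$
\nu_t=\nu(X_t),\quad\Lambda=\frac\beta{\sqrt s},\quad h=\nu_t\cdot\Lambda,\quad p=h-\xi,\quad g=\frac{\nu_t\cdot w}{\sqrt s}.
$$

Put also $y=\delta_T/\sqrt s$ and $\hat R=R/\sqrt s$, and write $\langle\,\cdot\,\rangle=\mathbb E[\,\cdot\,;\mathcal N]$. The variables $\nu_t,h,\xi,p$ are $\mathcal F_t$-measurable. Given $\mathcal F_t$, the variable $g$ is a centered Gaussian of variance $2$. Also $|\Lambda|\le\varrho$, and $|p|\le\varrho$ on $\mathcal N$.

On $\mathcal N\setminus\mathcal B$, Taylor's formula gives $K=R\nu_t+O(r^2)$ and $\delta_T=\delta_t-\nu_t\cdot(w+\beta)+R+O(r^2)$. Hence

$$
\hat R=(p+g+y)1_{\mathcal N}+O(\tau^{-\infty}),\qquad K/\sqrt s=\hat R\,\nu_t1_{\mathcal N}+O(\tau^{-\infty}).\tag{12}
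$$

These relations hold uniformly outside $\mathcal B$. They also hold in $L^2(\mathbb P)$, since every term is bounded by $C(\varrho+Y)$. Likewise $\langle\nu_t\otimes\nu_t1_G\rangle=\Sigma+O(\tau^{-\infty})$.

We record two consequences, valid at all times:

$$
\langle\xi\,p_+\rangle\le C,\tag{13}
$$

$$
\mathbb P(\mathcal N,\ p\le P)\le Ce^{(P+3)^2/4}\big(\mathbb P(1\le y\le\varrho)+\tau^{-2}\big)\qquad\text{for all }P\ge0.\tag{14}
$$

For (13), multiply (12) by $\xi1_{\mathcal N\cap\{p>0\}}$, take expectations, and use Lemma 4 and $y\ge0$.

For (14), the event $\{g\le-P-2\}$ has conditional probability at least $C^{-1}e^{-(P+3)^2/4}$. If it occurs on $\mathcal N\cap\{p\le P\}$ and outside $\mathcal B$, then $\hat R\ge0$ forces $y\ge1$. Moreover $y\le\varrho$ on $\mathcal N\setminus\mathcal B$.

**Proposition 8.** $\displaystyle\varepsilon(\tau)\le\frac m{2\sigma}+C\sigma^{-4/3}$.

*Proof.* Call $\tau$ *good* if

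$$
\Gamma(\tau)+\mathbb P(\tau^{-1}\le y\le\tau)\le\sigma^2/\tau .
$$

The integral of the left side over $[\tau/2,\tau]$ is $O(\sigma)$. For the first term this is (11). For the second, note that $y=\delta_Te^{\tau/2}$, so each path contributes during a time $O(\sigma)$. Hence $[\tau/2,\tau]$ contains a good time for every large $\tau$.

Since $\varepsilon$ is nonincreasing and $\log(\tau/2)=\sigma-\log2$, it suffices to prove the proposition at good times. Fix a large good time.

**Step 1: $p$ is large.** Let $P=2\sqrt\sigma-5$. By (14),

$$
\mathbb P(\mathcal N,\ p\le P)\le C\sigma^2e^{-2\sqrt\sigma}\le\sigma^{-2}.\tag{15}
$$

**Step 2: $\xi$ is small.** Let $\eta=\sigma^{-1/6}$. By (13) and (15), $\mathbb P(\mathcal N,\ \xi>\eta)\le C\sigma^{-1/3}$. If $\varrho/2<\xi<\varrho$, then $\varrho/4\le y\le2\varrho$ outside $\mathcal B$. Since $\tau$ is good, we conclude that

$$
\mathbb P(\eta<\xi<\varrho)\le C\sigma^{-1/3}.
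$$

Let $\phi=\min\big((\delta-\eta\sqrt s)_+,(r-\delta)_+\big)$. Integration by parts, with $\partial_\nu\nu=0$, gives

$$
\int c\phi^2q=-\int c\phi^2(\partial_\nu u)^2-\int c\,\phi\,(2\partial_\nu\phi+\phi\operatorname{div}\nu)\,\partial_\nu u\le\int c\Big(\partial_\nu\phi+\frac\phi2\operatorname{div}\nu\Big)^2\le C\sigma^{-1/3}.
$$

Therefore

$$
\frac1s\int c\phi^2=2\int c\phi^2q+\frac1s\int c\phi^2(1-2sq)\le C\sigma^{-1/3}+\varrho^2\sqrt{M\Gamma}\le C\sigma^{-1/3}.
$$

On $\mathcal N$ we have $\xi\le\eta+\phi(X_t)/\sqrt s$. Hence

$$
\langle\xi^2\rangle\le C\sigma^{-1/3}.\tag{16}
$$

**Step 3: the moments of $K$.** Since $\tau$ is good, $\langle y^2\rangle\le\tau^{-2/3}$. Insert (12) into $\beta=\mathbb EK$ and into $|\beta|^2\le\mathbb ER^2$, which follows from Lemma 4. We get

$$
\Lambda=\langle p\,\nu_t\rangle+O(\tau^{-1/3}),\qquad|\Lambda|^2\le\langle p^2\rangle+2\,\mathbb P(\mathcal N)+O(\tau^{-1/4}).\tag{17}
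$$

The first relation gives $|\Lambda|^2=\langle ph\rangle+O(\tau^{-1/4})$. Put $\bar\varepsilon=\mathbb P(\mathcal N\setminus G)$, which tends to $0$. Comparing with the second relation and using (16),

$$
\langle\xi h\rangle=\langle\xi p\rangle+\langle\xi^2\rangle\le2m+2\bar\varepsilon+C\sigma^{-1/3}.\tag{18}
$$

**Step 4: conclusion.** Let $V=\langle h^21_{G^c}\rangle$. The first relation in (17) can be written

$$
(\mathrm{Id}-\Sigma)\Lambda=\langle h\,\nu_t1_{G^c}\rangle-\langle\xi\nu_t\rangle+O(\tau^{-1/3}).\tag{19}
$$

Since $\mathrm{Id}-\Sigma$ is a fixed symmetric matrix, diagonalizing it gives the first inequality below. The second follows from (19), (16) and Cauchy–Schwarz:

$$
|\Lambda\cdot(\mathrm{Id}-\Sigma)\Lambda|\le C|(\mathrm{Id}-\Sigma)\Lambda|^2\le C\bar\varepsilon V+C\sigma^{-1/3}.
$$

Now take the scalar product of (19) with $\Lambda$, use (18), and absorb the term $C\bar\varepsilon V$. This yields

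$$
V\le2m+C\bar\varepsilon+C\sigma^{-1/3}.
$$

On the other hand, $h\ge p$ and (15) give $V\ge P^2(\bar\varepsilon-\sigma^{-2})$. Since $P^2=4\sigma+O(\sqrt\sigma)$, we obtain $\bar\varepsilon\le m/(2\sigma)+C\sigma^{-4/3}$.

Finally, a path outside $\mathcal N\cup\mathcal B$ with $\delta_T<3r$ has $\varrho/4\le y\le3\varrho$. Since $\tau$ is good, $\varepsilon\le\bar\varepsilon+2\sigma^2/\tau$. ∎

## 8. Pointwise bounds

**Proposition 9.** Let $a^*(t)=\max_{[t_0,t]}a$. Then $\|c(t)\|_\infty\le Ca^*(t)$ and $\mu\le C\,dS$.

*Proof.* We compare $c$ with a family of one-dimensional solutions, one on each normal line. By Corollary 7, we may take $t_0$ so close to $T$ that $1\le a^*\le k:=s^{-3/5}$ and $\ell(t_0)<d_0/4$.

Let $\tilde A$ be $A$ times a smooth cutoff with values in $[0,1]$ that vanishes near $t_0$ and equals $1$ on some interval $[t_1,T)$. For $\omega\in\mathbb R^n$, put $b(t)=\tilde A(t)\cdot\omega$. Let $F(z,t,\omega)$ solve

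$$
F_t=F_{zz}+bF_z\quad(z>0),\qquad F_z+bF=0\quad(z=0),\qquad F(\cdot,t_0,\omega)=1 .
$$

The function $F$ is smooth and positive and tends to $1$ as $z\to\infty$. The function $U=\log F$ and its derivatives are bounded on compact subintervals of $[t_0,T)$. All estimates below are at $|\omega|=1$.

**Size of $F$.** Let $\mathcal L=\partial_t-\partial_z^2-(2U_z+b)\partial_z$. Then $\mathcal LU_z=0$ and $U_z(0,t)=-b$, so $|U_z|\le a^*$.

The primitive $\int_0^zF$ solves the same equation as $F$ and vanishes at $z=0$. By comparison it is at most $z+\int_{t_0}^ta$. These two bounds give

$$
\int_0^{d_0+1}F\,dz\le C,\qquad F\le Ca^*\quad\text{for }z\le d_0.\tag{20}
$$

Also $F(z-\int_{t_0}^tb,t,\omega)$ is a positive solution of the heat equation in $z>d_0/4$ with initial value $1$. Hence $F(d_0,t,\omega)\ge C^{-1}$.

**Dependence on $\omega$.** Let a dot denote differentiation in $\omega$ along a fixed unit vector. Then $|\dot b|\le k$, and

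$$
\mathcal L\dot U=\dot b\,U_z,\quad\dot U_z(0,t)=-\dot b,\qquad\mathcal L\ddot U=2\dot U_z^2+2\dot b\,\dot U_z,\quad\ddot U_z(0,t)=0 .
$$

The barrier $\Psi=e^{-kz}+6\int_{t_0}^tk^2$ satisfies $\mathcal L\Psi\ge k^2$, $-\Psi_z(0,t)=k$ and $\Psi\le Cs^{-1/5}$. The maximum principle gives $|\dot U|\le\Psi$ and $\ddot U\ge-\Psi$. Moreover,

$$
\mathcal L(\ddot U+2\dot U^2)=-2\dot U_z^2+2\dot b\,\dot U_z+4\dot b\,\dot UU_z\le Ck^2s^{-1/5},
$$

and the $z$-derivative of $\ddot U+2\dot U^2$ at $z=0$ is $O(ks^{-1/5})$. Comparison on $[t_0,t]$ with the constant multiple $C(T-t)^{-1/5}\Psi$ gives $\ddot U\le Cs^{-2/5}$. Hence

$$
|\nabla_\omega F|\le Cs^{-1/5}F,\qquad|\nabla^2_\omega F|\le Cs^{-2/5}F .
$$

**Comparison.** In the collar put $\tilde c(x,t)=F(\delta(x),t,\nu(x))$. Since $\partial_\nu\nu=0$, no mixed derivative $\nabla_\omega F_z$ appears in $\Delta\tilde c$. For the same reason, $\partial_\nu\tilde c=(A\cdot\nu)\tilde c$ on $\partial\Omega$ for $t\ge t_1$. For these $t$,

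$$
|\tilde c_t-\Delta\tilde c+A\cdot\nabla\tilde c|\le C\big(k+ks^{-1/5}+s^{-2/5}\big)\tilde c\le Cs^{-4/5}\tilde c .
$$

Thus $\exp(C\int_{t_1}^ts^{-4/5})\,\tilde c$ is a supersolution, and the exponential factor is bounded. On $\{\delta=d_0\}$, $c$ is bounded above and $\tilde c$ is bounded below. Hence $c\le C\tilde c$ in the collar.

Outside the collar $c$ is bounded, so (20) gives $\|c\|_\infty\le Ca^*$. It also bounds the integral of $c$ along each normal segment uniformly in time, which gives $\mu\le C\,dS$. ∎

## 9. Proof of Theorem C

**Step 1: closing the entropy inequality.** By Proposition 8,

$$
\mathcal E(\tau)\le\frac m2\log\sigma+C .\tag{21}
$$

Then (11) gives $\lambda,\varrho\le\sigma^C$. With Proposition 9, this proves the upper bounds in (c) that do not assume (3).

The last term of (9) is now bounded, because

$$
\mathbb E[\log\log\theta;G^c]\le C+\int_{\tau_0}^\infty\frac{\varepsilon(\tau)\,d\tau}{\tau\log\tau}<\infty .
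$$

For $k\ge1$, apply (9) with $f(\xi)=k(1+k\xi)^{-2}+\lambda1_{[0,C_1/\lambda]}(\xi)$. By Lemma 5(1),

$$
m\log k+\frac13\log_+\frac\lambda k\le C+\mathcal E(\tau)+2\,\mathbb E[\log(1+k\xi);G].\tag{22}
$$

We use this only for $k\le\sigma^C$. On $G$ we have $\xi\le\varrho+Y$. So $\mathcal B$, and any subset of $\mathcal N$ of measure $O(1/\sigma)$, contributes $o(1)$ to the last expectation.

**Step 2: parts (a) and (b).** At a good time take $k=\sqrt\sigma$. By (13) and (15), the last expectation in (22) is bounded. Together with (21), this shows that at good times

$$
\lambda\le C\sqrt\sigma,\qquad\mathcal E(\tau)\ge\frac m2\log\sigma-C .\tag{23}
$$

At good times we therefore have $|\Lambda|\le C\sqrt\sigma$, by Lemma 5(4). By (15), we also have $\mu(\{\Lambda\cdot\nu<\sqrt\sigma\})\to0$ along these times. Let $e$ be a limit point of $\Lambda/|\Lambda|$ along good times. Then $e\cdot\nu\ge\kappa>0$ on $\operatorname{supp}\mu$, and $\Sigma e=e$ by Lemma 5(3). With Proposition 9, this proves (a).

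Now regard $\varepsilon$ as a function of $\sigma$, so that $\mathcal E=\int\varepsilon\,d\sigma$. The function $\frac m{2\sigma}+C\sigma^{-4/3}-\varepsilon$ is nonnegative by Proposition 8, and integrable by (23). By monotonicity of $\varepsilon$, for each $\eta>0$,

$$
\eta\,\sigma\,\varepsilon(\sigma)\ge\int_\sigma^{(1+\eta)\sigma}\varepsilon\ \longrightarrow\ \frac m2\log(1+\eta).
$$

Letting $\eta\to0$ and using Proposition 8 again, we find $\sigma\varepsilon\to m/2$. Recall that $\varepsilon=\int_{\{\delta<3r\}}c_*$, that $r$ decreases continuously to $0$, and that $\log\log(1/(3r))=\sigma+O(1)$. This proves (b).

**Step 3: the lower bound in (c).** Let $z=e\cdot\nu_t$. Up to errors $O(\tau^{-\infty})$, we have

$$
e\cdot\Lambda=\langle z\hat R\rangle,\qquad\langle zh1_G\rangle=e\cdot\Sigma\Lambda=e\cdot\Lambda .
$$

Also $y=0$ on $G$, and $\langle zg\rangle=0$. So (12) gives, at every time,

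$$
\langle z\xi1_G\rangle=\langle z(\hat R-g)1_{G^c}\rangle+O(\tau^{-\infty}).
$$

By part (a) and Lemma 5(1), the left side is at least $1/(C\lambda)$. On the right, $|\hat R-g|\le C\lambda+2Y$, and $\mathbb P(\mathcal N\setminus G)\le\varepsilon+\mathbb P(\mathcal B)\le C/\sigma$. By Cauchy–Schwarz,

$$
\frac1\lambda\le C\Big(\frac\lambda\sigma+\frac1{\sqrt\sigma}\Big).
$$

Hence $\lambda\ge C^{-1}\sqrt\sigma$. Since $a\le|\partial\Omega|\,\|c\|_\infty$, both lower bounds follow. Integrating in time and using $|\beta|\asymp\ell$, we also get $|\Lambda|\ge C^{-1}\sqrt\sigma$.

**Step 4: the upper bound in (c).** Assume (3), and take $k=|\Lambda|$ in (22), at an arbitrary time. By (14) and Proposition 8, $\mathbb P(\mathcal N,\ p\le1)\le C/\sigma$.

Where $p>1$, we have $1<h\le k$ and $1+h\xi=1+p\xi+\xi^2\le(1+p\xi)^2$. Hence

$$
\log(1+k\xi)\le\log(k/h)+2p\xi .
$$

On the part of this event lying in $G\setminus\mathcal B$, we also have $h\ge\frac12|\Lambda\cdot\nu_T|$. By (13), $\mu\le C\,dS$ and (3),

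$$
\mathbb E[\log(1+k\xi);G]\le C+\int\log\frac{|\Lambda|}{|\Lambda\cdot\nu|}\,d\mu\le C .
$$

Now (21) and (22) give

$$
m\log\frac k{\sqrt\sigma}+\frac13\log_+\frac\lambda k\le C .
$$

The first term is bounded below, by Step 3. So $k\le C\sqrt\sigma$ and $\lambda\le Ck$, that is, $a\le C\sqrt{\sigma/s}$. Since $\sigma/s$ increases with $t$, Proposition 9 gives the same bound for $\|c(t)\|_\infty$. ∎
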